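\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}

\title[Sharp Decay Estimates]{Sharp Decay Estimates of Fourth-order and Higher-order Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Jensen--Kato decay estimate for $H=\Delta^2+V$ in dimensions $d=3$ and $d\ge5$, with optimal conditions on the weight and on the decay of $V$. Zero is assumed to be regular, and embedded eigenvalues are allowed. For $V=O(|x|^{-\beta})$ the condition is $\beta>4$ if $d\le14$ and $\beta\ge(d+2)/4$ if $d\ge15$. We also show that the bound $\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\les|t|^{-d/4}$ needs no smoothness of $V$ for $5\le d\le14$, and needs exactly $(d-14)/4$ derivatives in higher dimensions. The corresponding results are proved for $(-\Delta)^m+V$ with $m\ge2$ and $d>2m$.
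\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m\ge2$ be an integer, and let
$$H=H_0+V,\qquad H_0=(-\Delta)^m,$$
act on $L^2(\R^d)$, where $V$ is real valued and $|V(x)|\les\la x\ra^{-\beta}$. Our model is the fourth-order operator in dimensions $d=3$ and $d\ge5$, but higher orders require no extra work when $d>2m$. Throughout the paper,
$$\text{either}\quad d>2m,\ \ \gamma:=\frac d{2m},\qquad\text{or}\quad (m,d)=(2,3),\ \ \gamma:=\frac54 .$$
We ask which potentials admit the Jensen--Kato type decay estimate
\begin{equation}\label{JK}
\|e^{-itH}P_{ac}u\|_{L^2_{-\sigma}}\les\la t\ra^{-\gamma}\|u\|_{L^2_\sigma},
\end{equation}
and, for $d>2m$, the dispersive estimate
\begin{equation}\label{disp}
\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\les|t|^{-d/2m}.
\end{equation}
Here $P_{ac}$ projects onto the absolutely continuous subspace of $H$. For $-\Delta+V$ these estimates go back to Jensen and Kato \cite{JK} and to Journ\'e, Soffer and Sogge \cite{JSS}.

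For $m=2$, Feng, Soffer and Yao \cite[Theorem 1.1]{FSY} proved \eqref{JK} with $\beta>25/2$ for $d=3$, with $\beta>d$ for odd $d\ge5$, and with $\beta>d+4$, $\sigma>d/2+2$ for even $d\ge6$. Feng, Soffer, Wu and Yao \cite{FSWY} reached $\beta>d$ and $\sigma>d/2$ for all $d>2m$. In dimension three, a weighted estimate of Goldberg and Green \cite{GG} gives \eqref{JK} for $\beta>7$.

Erdo\u gan, Goldberg and Green \cite{EGG} proved \eqref{disp} for a scaling-critical class of potentials when $2m<d<4m$. The results available for $d\ge4m$ assume that $V$ has some smoothness. They come from the $L^p$-boundedness of the wave operators (Erdo\u gan and Green \cite{EG}), or from the pointwise kernel bounds of Cheng, Huang, Huang and Zheng \cite{CHHZ} for odd $d$ and $V\in C^{(d+1)/2-2m}$. With fewer than $(d+1)/2-2m$ derivatives the wave operators can be unbounded on $L^\infty$ \cite{EGGc}. The question of the regularity needed for \eqref{disp} itself is raised in \cite{CHHZ}.

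All these theorems on $(-\Delta)^m+V$ assume that $H$ has no positive eigenvalues. This is a real restriction, since such eigenvalues occur even for $V\in C_c^\infty$ \cite{FSWY}. Remarks in \cite{FSY,FSWY} propose to treat them by Mourre theory, under additional commutator hypotheses. Our only spectral assumption is the following one at the threshold.

\begin{definition}
Zero is a regular point of $H$ if $Hu=0$ has no nonzero distributional solution with $u=O(\la x\ra^{2m-d})$ in the case $d>2m$, or with $u\in L^\infty$ in the case $(m,d)=(2,3)$.
\end{definition}

Such a solution is a zero eigenfunction or a resonance in the sense of \cite{FSWY,GG}, and in general it slows down the decay. Our first result is the optimal form of \cite[Theorem 1.1]{FSY}.

\begin{theorem}\label{thmJK}
Assume that zero is a regular point of $H$. Then \eqref{JK} holds provided
\begin{equation}\label{cond}
\beta>2m,\qquad \beta\ge\gamma+\tfrac12,\qquad\sigma>m\gamma .
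\end{equation}
For $H=\Delta^2+V$ this means:

(i) if $d=3$, the rate is $\la t\ra^{-5/4}$ for $\beta>4$ and $\sigma>5/2$;

(ii) if $5\le d\le14$, the rate is $\la t\ra^{-d/4}$ for $\beta>4$ and $\sigma>d/2$;

(iii) if $d\ge15$, the rate is $\la t\ra^{-d/4}$ for $\beta\ge(d+2)/4$ and $\sigma>d/2$.
\end{theorem}

The same dimension threshold governs \eqref{disp}. For $d>2m$ put
$$\alpha:=\max\Big\{0,\ \gamma+\frac12-2m\Big\}=\max\Big\{0,\ \frac{d-m(4m-1)}{2m}\Big\}.$$
Let $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ be the H\"older--Zygmund space, which contains the usual space $C^\alpha$.

\begin{theorem}\label{thmdisp}
Let $d>2m$ and assume that zero is a regular point of $H$. Then \eqref{disp} holds in the following cases:

(i) $d\le m(4m-1)$ and $\beta>2m$;

(ii) $d>m(4m-1)$ and $\la x\ra^\beta V\in\mathcal C^\alpha$ for some $\beta>2m+\alpha$.
\end{theorem}

For $2m<d<4m$ the class of potentials in \cite{EGG} is larger than ours, and in that range the new point is that embedded eigenvalues are allowed. By the theorem of Keel and Tao \cite{KT}, Theorem \ref{thmdisp} also gives the Strichartz estimates for $e^{-itH}P_{ac}$ for all pairs with $2m/q+d/r=d/2$ and $q\ge2$, including the endpoint.

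The last theorem shows that none of the three conditions in \eqref{cond} can be relaxed, and that the dimension $m(4m-1)$ and the regularity $\alpha$ are sharp.

\begin{theorem}\label{thmsharp}
In each of the following examples, zero is a regular point of $H$ and $P_{ac}=1$.

(i) There is a smooth $V=O(\la x\ra^{-2m})$ for which \eqref{JK} fails for every $\sigma$.

(ii) For $V=0$ if $d>2m$, and for $V=15\la x\ra^{-8}$ if $(m,d)=(2,3)$, the estimate \eqref{JK} fails when $\sigma\le m\gamma$.

(iii) Let $d>m(4m-1)$, $\beta<\gamma+\frac12$ and $n\in\mathbb N$. There is $V$ with $\la x\ra^\beta V\in C^n_b$ for which \eqref{disp} fails, and \eqref{JK} fails for every $\sigma$.

(iv) Let $d>m(4m-1)$ and $0\le s<\alpha$. There is a compactly supported $V\in C^s$ for which \eqref{disp} fails.
\end{theorem}

We do not decide the borderline decay $\beta=2m+\alpha$ in Theorem \ref{thmdisp}(ii).

Let us explain the exponent $\gamma+\frac12$. A wave of unit frequency can return to the origin at time $t$ after one reflection at distance about $t$. The limiting absorption principle bounds this echo by $t^{1-\beta}$. Its true size is $t^{1/2-\beta}$, because of stationary phase in the spectral parameter. To see this gain for the full resolvent, we extract the phase of the perturbed outgoing wave at each point, and integrate in space only afterwards.

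Several ideas come from earlier work. Phase extraction and this order of integration are familiar from \cite{GS,BG}, and the function spaces are those of Agmon and H\"ormander \cite{AH}. Moving an embedded eigenvalue by adding a multiple of its eigenprojection is a device used in \cite{AHS}. The oscillating potentials in Theorem \ref{thmsharp}(iii) and (iv) are modeled on those of Goldberg and Visan \cite{GV} and of \cite{EGGc}.

Section \ref{s2} treats the resolvent, and Section \ref{s3} contains the main estimate at unit frequency. The three theorems are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\smallskip
\textbf{Notations.} We write $\|f\|_{L^2_s}=\|\la x\ra^sf\|_2$, and $(f,g)=\int fg\,dx$ is the bilinear pairing. We set $R_0(\lambda)=(H_0-\lambda^{2m}-i0)^{-1}$, and $R_W(\lambda)$ is the same boundary value for $H_0+W$. These operators are symmetric for $(\cdot,\cdot)$. The opposite boundary value is the operator $\overline{R_W}$ with the conjugate kernel. We fix a smooth radially nonincreasing $\varphi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Sums over scales are dyadic, $I=[\frac12,2]$, and $M$ is an arbitrarily large number. Implicit constants may depend on $V$. Except in Lemma \ref{eig}(a) and Subsections \ref{s3d} and \ref{s61}, we assume $d>2m$.

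\section{The resolvent of $H=(-\Delta)^m+V$}\label{s2}

\subsection{Estimates of the free resolvent}
Let $\kappa(r)=r^{2m-d}$ for $r\le1$ and $\kappa(r)=r^{-(d-1)/2}$ for $r\ge1$. Splitting $R_0$ into resolvents of $-\Delta$ and using the expansions of the Hankel functions, one finds the convolution kernel (see \cite[Lemmas 3.2 and 6.2]{EG})
\begin{equation}\label{kernel}
R_0(\lambda)(x)=\lambda^{d-2m}e^{i\lambda|x|}b(\lambda|x|),\qquad|(r\partial_r)^jb(r)|\les_j\kappa(r).
\end{equation}
Moreover $b(r)=c_0r^{-(d-1)/2}(1+O(1/r))$ at infinity, with $c_0\neq0$. As $\lambda\to0$, the kernel tends to $R_0(0)(x)=c|x|^{2m-d}$. We shall use the Stein--Weiss inequality, which says that $|x|^{-m}R_0(0)|x|^{-m}$ is bounded on $L^2$. We also use the trace inequality \cite{AH}
\begin{equation}\label{trace}
\int_{|\xi|=s}|\hat f|^2\,dS\les\rho\|f\|_2^2\qquad(s>0),
\end{equation}
valid in any dimension for $f$ supported in a ball of radius $\rho$.

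Let $w(x)=\min(|x|,1)^m$, let $A_1$ be the unit ball, and let $A_r=\{r/2<|x|\le r\}$ for $r\ge2$. Define
\begin{gather*}
\|f\|_{\B}=\sum_{r\ge1}r^{1/2}\|wf\|_{L^2(A_r)},\qquad
\|u\|_{\B^*}=\sup_{r\ge1}r^{-1/2}\|w^{-1}u\|_{L^2(|x|\le r)},\\
\|f\|_X=\||x|^mf\|_2,\qquad\|u\|_{X^*}=\||x|^{-m}u\|_2,\qquad
\|f\|_{(y)}=\|\la x-y\ra^2wf\|_2 ,\\
\|U\|_\flat=\sum_{r\ge1}r\|w^2U\|_{L^\infty(A_r)}.
\end{gather*}
Since $m\ge2$, we have
\begin{equation}\label{emb}
\|f\|_\B\les\|f\|_{(0)}\les\|f\|_X,\qquad\|\la x\ra u\|_{X^*}\les\|u\|_{\B^*},\qquad\|Uu\|_\B\le\|U\|_\flat\|u\|_{\B^*}.
\end{equation}

\begin{lemma}\label{balls}
Let $K(x)=e^{i\lambda|x|}b_1(|x|)$, where $\lambda\in I$ and $|(r\partial_r)^jb_1|\les_j\kappa$. For any balls $B,B'$ of radii $r,\rho\ge1$, convolution with $K$ satisfies
$$\|w^{-1}1_BK1_{B'}w^{-1}\|_{L^2\to L^2}\les(r\rho)^{1/2}.$$
\end{lemma}

\begin{proof}
Split $K=\sum_{\ell\ge1}K_\ell$ smoothly, with $K_1$ supported in $|x|\le2$ and $K_\ell$ in $\ell/2\le|x|\le2\ell$ for $\ell\geq2$. The operator $w^{-1}K_1w^{-1}$ is bounded, by Stein--Weiss near the origin and by Young's inequality elsewhere. The $L^2$ norm of $K-K_1$ on any ball of radius $\rho\geq1$ is $O(\rho^{1/2})$, and $w^{-1}\in L^2(A_1)$. So Cauchy--Schwarz handles the parts of $K-K_1$ in which the input or the output is restricted to $A_1$. We may therefore drop $w$, and assume $\rho\le r$.

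For $\ell\ge2$ we have $|\hat K_\ell(\xi)|\les\ell\la\ell(|\xi|-\lambda)\ra^{-2}$. For $\frac14\le|\xi|\le4$ this follows from polar coordinates and the Bessel asymptotics, and otherwise from nonstationary phase. Hence $\|K_\ell\|\les\ell$, which we use for $\ell\le\rho$. For $\ell>\rho$, the range of $K_\ell1_{B'}$ consists of functions supported in a fixed ball of radius $3\ell$. Plancherel's theorem and \eqref{trace} then give $\|1_BK_\ell1_{B'}\|\les(\rho\min(\ell,r))^{1/2}$. Only $O(1)$ values $\ell>r$ contribute, so the sum is $O((r\rho)^{1/2})$.
\end{proof}

\begin{lemma}\label{free}
The following hold uniformly for $\lambda\in I$, $y\in\R^d$ and $L\ge1$:

(a) $\|R_0\|_{\B\to\B^*}\les1$;

(b) $\|R_0f\|_{\B^*}+\|(\partial_\lambda-i|x-y|)R_0f\|_{\B^*}\les\|f\|_{(y)}$;

(c) $\|1_{B(0,L)}(\partial_\lambda^jR_0)1_{B(0,L)}\|_{X\to X^*}\les_jL^j$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{balls}. So does (c), since $L^{-j}\varphi(x/2L)\partial_\lambda^jR_0(x)$ is a kernel of the type considered there.

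For (b), write $f=\sum_{\rho\ge1}f_\rho$, with $f_\rho$ supported in $B(y,\rho)$ and $\|wf_\rho\|_2\les\rho^{-2}\|f\|_{(y)}$. The kernels $R_0(x)$ and $\partial_\lambda R_0(x)-i|x|R_0(x)$ are covered by Lemma \ref{balls}. It remains to show that the kernel $(|x-z|-|x-y|)R_0(x-z)$ sends $f_\rho$ to a function of $\B^*$ norm $O(\rho^{3/2}\|wf_\rho\|_2)$.

On $|x-y|\le4\rho$ we treat the two terms separately, using $|x-z|\le5\rho$ as in (c). Now consider a shell $\rho'\le|x-y|\le2\rho'$ with $\rho'\ge4\rho$. There $(|x-z|-|x-y|)/\rho$ is a uniformly smooth function of $(x-y)/\rho'$ and $(z-y)/\rho$. Expanding it in an absolutely convergent Fourier series separates $x$ from $z$. By Lemma \ref{balls}, the shell contributes $O(\rho^{3/2}\min(r,\rho')^{1/2}\|wf_\rho\|_2)$ on $B(0,r)$. Only $O(1)$ shells with $\rho'>r$ meet this ball, and (b) follows.
\end{proof}

By (b) with $y=0$ and \eqref{emb}, the map $\lambda\mapsto R_0(\lambda)$ is Lipschitz on $I$ as an operator from $X$ to $X^*$. By scaling,
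\begin{equation}\label{KY}
\sup_{\lambda\ge0}\|R_0(\lambda)\|_{X\to X^*}<\infty .
\end{equation}

\subsection{Embedded eigenvalues and uniform bounds}
Let $\beta>2m$ and $\varrho=\la x\ra^{-\beta/2}$. We recall the following facts, which hold in every dimension \cite{A}, \cite[Chapter XIV]{Ho}.
\begin{itemize}
\item The operator $\varrho R_0(\lambda)\varrho$ is compact, norm continuous in $\lambda>0$, and tends to $0$ as $\lambda\to\infty$.
\item If $\lambda>0$, $f\in L^2_s$ with $s>\frac12$, and $(R_0(\lambda)f,\bar f)$ is real, then $R_0(\lambda)f\in L^2_{s-1}$.
\item $H$ has no singular continuous spectrum. Its positive eigenvalues have finite multiplicity and do not accumulate in $(0,\infty)$. An eigenfunction with eigenvalue $\lambda^{2m}>0$ lies in every $L^2_s$ and solves $u=-R_0(\lambda)Vu$.
\end{itemize}
For $W=\varrho\mathcal W\varrho$, with $\mathcal W$ bounded and self-adjoint, put $\M_W(\lambda)=1+\mathcal W\varrho R_0(\lambda)\varrho$. Where $\M_W$ is invertible, the limiting absorption principle holds for $H_0+W$, and
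\begin{equation}\label{Tmat}
\T:=\varrho\M_W^{-1}\mathcal W\varrho=(1+WR_0)^{-1}W,\qquad(1+WR_0)^{-1}=1-\T R_0,\qquad R_W=R_0-R_0\T R_0 .
\end{equation}

\begin{lemma}\label{eig}
(a) Let $\lambda_0>0$, in any dimension. There is a finite rank operator $F$ with a real symmetric kernel, $|F(x,z)|\le\psi(x)\psi(z)$ with $\psi\in\bigcap_sL^2_s$, such that $W=V+F$ satisfies
$$\sup_{\lambda\ge\lambda_0}\|\M_W(\lambda)^{-1}\|<\infty,\qquad\Phi(H)P_{ac}=\Phi(H_0+W)$$
for all bounded Borel functions $\Phi$ supported in $[\lambda_0^{2m},\infty)$.

(b) If $d>2m$ and zero is regular, then $\M_V(\lambda)^{-1}$ is uniformly bounded for $\lambda$ outside a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
(a) The operator $\M_V(\lambda)$ is invertible for large $\lambda$. So the eigenvalues of $H$ in $[\lambda_0^{2m},\infty)$ have a finite rank spectral projection $P$. Put $F=-(H+1)P$. Then $H_0+W=H(1-P)-P$ has no eigenvalue in $[\lambda_0^{2m},\infty)$, and the identity for $\Phi$ holds.

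Suppose that $\M_W(\lambda)v=0$ with $\lambda\ge\lambda_0$. Then $f=\varrho v$ and $u=R_0f$ satisfy $f=-Wu$, so $(R_0f,\bar f)$ is real. Hence $u\in L^2$ and $(H_0+W)u=\lambda^{2m}u$. It follows that $u=0$ and $v=0$. The Fredholm alternative, continuity and the limit at infinity give the uniform bound.

(b) By \eqref{KY} and $\beta>2m$, the operator $\varrho R_0(\lambda)\varrho$ is approximated, uniformly in $\lambda\geq0$, by truncating $\varrho$ to a large ball. On a ball we apply \eqref{kernel} and dominated convergence. Thus $\varrho R_0(\lambda)\varrho$ is compact and norm continuous down to $\lambda=0$.

A null vector of $\M_V(0)$ gives a solution of $u=-R_0(0)Vu$ with $Vu\in X$. Any such solution, and any solution with $Vu\in L^1$, is $O(\la x\ra^{2m-d})$. Indeed, $u\in L^{p,\infty}$ for some $1<p<\infty$, and each iteration of the equation lowers $1/p$ by a fixed amount until $u$ is bounded. After that, each iteration gains a fixed power of decay until the rate $d-2m$ is reached. So $u=0$, and $\M_V(\lambda)$ is invertible near $\lambda=0$.
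\end{proof}

Assume now that zero is regular. For $N\in2^{\mathbb Z}$ put
$$V_N(x)=N^{-2m}V(x/N),\qquad H_N=H_0+V_N .$$
Call $W=V+F$ \emph{admissible} if it is real and symmetric, and
$$|V|\les|x|^{-2m},\qquad|F(x,z)|\le\psi(x)\psi(z),\qquad\|\psi\|_{L^2_s}\les_s1,\qquad\sup_{\lambda\in I}\|(1+WR_0)^{-1}\|_{X\to X}\les1 .$$
The first and the last of these bounds are compatible with scaling. Thus \eqref{KY}, \eqref{Tmat} and Lemma \ref{eig} give perturbations $W_N=V_N+F_N$ that are admissible uniformly in $N$, with $F_N=0$ for all but finitely many $N$. For smooth $\Phi$ supported in $[2^{-2m},2^{2m}]$, Stone's formula reads
\begin{equation}\label{stone}
\big(e^{-i\tau H_N}\Phi(H_N)P_{ac}f,g\big)=\frac m{\pi i}\int_Ie^{-i\tau\lambda^{2m}}\lambda^{2m-1}\Phi(\lambda^{2m})\big((R_{W_N}-\overline{R_{W_N}})f,g\big)\,d\lambda .
\end{equation}

\subsection{A smoothing lemma}
The next lemma reduces $L^1\to L^\infty$ estimates to $L^2$ estimates between unit balls.

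\begin{lemma}\label{smooth}
Let $\beta>2m$, let zero be regular, and let $n>d/4m$ be an integer. Let $Q$ run over a tiling of $\R^d$ by cubes of diameter one. Then, uniformly in $N$,
$$\sum_Q\|(H_N-i)^{-n}f\|_{L^2(Q)}\les\|f\|_1 .$$
\end{lemma}

\begin{proof}
The kernel of $G=(H_0-i)^{-1}$ is $O(|x|^{2m-d}e^{-c|x|})$. We first claim that $(1+V_NG)^{-1}$ is uniformly bounded on $L^1$. By scaling we may instead consider $1+V(H_0-iN^{2m})^{-1}$, with $N\in[0,\infty]$.

The norm $\sup_z\int|V(x)||x-z|^{2m-d}dx$ is finite and scale invariant, and $V$ is a limit in this norm of bounded functions of compact support. Hence $V(H_0-iN^{2m})^{-1}$ is compact on $L^1$, norm continuous on $[0,\infty]$, and zero at $N=\infty$. At $N=0$ there is no null vector, by the proof of Lemma \ref{eig}(b). For $0<N<\infty$, a null vector lies in $L^2$ by repeated use of Young's inequality, and it vanishes because $H$ is self-adjoint. This proves the claim.

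Let $\vartheta$ be bounded and $1$-Lipschitz. For small $\delta>0$, conjugation by $e^{\delta\vartheta}$ changes the kernel of $G$ by $O(\delta|x-z|^{2m-d})$. So $1+V_Ne^{\delta\vartheta}Ge^{-\delta\vartheta}$ is still uniformly invertible on $L^1$. It follows that $e^{\delta\vartheta}(H_N-i)^{-1}e^{-\delta\vartheta}$ is uniformly bounded from $L^1$ to $L^q$, where $1-\frac1q=\frac1{2n}<\frac{2m}d$. By transposition and interpolation, it is bounded from $L^p$ to $L^r$ whenever $\frac1p-\frac1r=\frac1{2n}$.

Iterate this $n$ times and let $\vartheta$ increase to $|x-y|$. For $f$ supported in $B(y,1)$ we get $\|e^{\delta|x-y|}(H_N-i)^{-n}f\|_2\les\|f\|_1$, which implies the lemma.
\end{proof}

\section{Decay estimates at unit frequency}\label{s3}

Let $\chi$ be smooth and supported in $I$, and let $\tau>0$. By \eqref{stone} and complex conjugation, we must estimate integrals of the form
$$J_W(f,g)=\int e^{\pm i\tau\lambda^{2m}}\chi(\lambda)\,(R_W(\lambda)f,g)\,d\lambda .$$
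The sign plays no role in the upper bounds.

By a \emph{wave} we mean a finite sum $u(\lambda,x)=\sum_je^{i\lambda s_j(x)}a_j(\lambda,x)$ with real $s_j$. Its \emph{amplitude}, for the given representation, is $u^\sharp(x)=\sum_j\|a_j(\cdot,x)\|_{H^1(I)}$. Apply van der Corput's lemma for each fixed $x$. For two waves and a function $U$, this gives
\begin{equation}\label{vdc}
\Big|\int e^{\pm i\tau\lambda^{2m}}\chi\,(Uu_1,u_2)\,d\lambda\Big|\les\tau^{-1/2}\int|U|u_1^\sharp u_2^\sharp\,dx\le\tau^{-1/2}\|U\|_\flat\|u_1^\sharp\|_{\B^*}\|u_2^\sharp\|_{\B^*}.
\end{equation}

\begin{lemma}\label{amp}
Let $T(\lambda):X^*\to X$ be Lipschitz on $I$, with norm and Lipschitz constant at most $A$. Then $R_0f$ and $R_0TR_0f$ are waves with phases $|x-y|$ and $|x|+|y|$ respectively, and
$$\|(R_0f)^\sharp\|_{\B^*}\les\|f\|_{(y)},\qquad\|(R_0TR_0f)^\sharp\|_{\B^*}\les A\|f\|_{(y)} .$$
In particular, $\|(R_Wf)^\sharp\|_{\B^*}\les\|f\|_{(y)}$ for admissible $W$.
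\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{free}(b) and Fubini's theorem. Since $\big||x-y|-|y|\big|\le|x|$, that lemma and \eqref{emb} also show that $e^{-i\lambda|y|}R_0f$ is Lipschitz with values in $X^*$. So $h=e^{-i\lambda|y|}TR_0f$ is Lipschitz with values in $X$. Now apply Lemma \ref{free}(b), with center $0$, to $R_0h$. For the last assertion use \eqref{Tmat} and $\partial_\lambda\T=-\T(\partial_\lambda R_0)\T$.
\end{proof}

\begin{proposition}\label{core}
Let $W=V+F$ be admissible. Put
$$v_r=r\|w^2V\|_{L^\infty(A_r)},\qquad S(\rho)=\sum_{r\ge\rho}v_r,\qquad L=\tau^{3/4},\qquad c=4^{-m}.$$
The following hold for $\tau\ge\tau_0$, where $\tau_0$ and the implicit constants depend on $W$ only through its admissibility bounds.

(a) If $|y|,|y'|\le c\tau$, and $f,g$ are supported in $B(y,L)$ and $B(y',L)$, then
$$|J_W(f,g)|\les\big(\tau^{-1/2}S(c\tau)+S(L)^2+\tau^{-M}\big)\|f\|_{(y)}\|g\|_{(y')}.$$

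(b) If $f,g$ are supported in arbitrary unit balls $B(y,1)$ and $B(y',1)$, then
$$|J_W(f,g)|\les\Big(\tau^{-d/2}+\tau^{-1/2}\sum_{r\ge1}v_r\min(1,r/\tau)^{\frac{d-1}2}+S(L)^2\Big)\|f\|_2\|g\|_2 .$$
\end{proposition}

\begin{proof}
In each part we normalize the norms of $f$ and $g$ to be one.

(a) Let $W_1=1_{B(0,L)}W1_{B(0,L)}$ and $W_2=W-W_1$. Then $W_2$ is the sum of $V1_{|x|>L}$ and an operator that is $O(\tau^{-M})$ from $X^*$ to $X$. By Lemma \ref{free}(a), $\|W_2R_0\|_{X\to X}\les L^{1/2-m}$. So $W_1$ is admissible for large $\tau$. With $R_1=R_{W_1}$, the resolvent identity gives
\begin{equation}\label{three}
(R_Wf,g)=(R_1f,g)-(W_2R_1f,R_1g)+(R_WW_2R_1f,W_2R_1g).
\end{equation}
The functions $R_1f$ and $R_1g$ are bounded in $\B^*$, and $R_W:\B\to\B^*$ is bounded. So the last term is $O(S(L)^2+\tau^{-M})$. In the middle term, the contribution of $F$ is $O(\tau^{-M})$. The contribution of $V1_{|x|>c\tau}$ to $J_W$ is $O(\tau^{-1/2}S(c\tau))$, by \eqref{vdc} and Lemma \ref{amp}.

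We show that the remaining terms are negligible. The operator $\T_1=(1+W_1R_0)^{-1}W_1$ equals $1_{B(0,L)}\T_1 1_{B(0,L)}$. Hence $\|\partial_\lambda^j\T_1\|_{X^*\to X}\les L^j$, by Lemma \ref{free}(c). From \eqref{kernel} and the support of $f$,
$$|\partial_\lambda^j(e^{-i\lambda|x-y|}R_0f)|\les L^j\,\kappa*|f| .$$
The same bound, with center $0$, applies to any function supported in $B(0,L)$. Therefore
$$R_1f=e^{i\lambda|x-y|}a_1+e^{i\lambda(|x|+|y|)}a_2,\qquad\|w^{-1}\partial_\lambda^ja_l\|_{L^2(|x|\le\tau)}\les_j\tau^CL^j,$$
with $C$ independent of $j$. The same is true of $R_1g$.

Consider the first term of \eqref{three}, and the part of the second term with $L<|x|\le c\tau$. For each $x$, the phase of the $\lambda$-integral is $\pm\tau\lambda^{2m}+s\lambda$ with $0\le s\le4c\tau$. Its derivative on $I$ has modulus at least $(4m-4)c\tau$. Each integration by parts thus gains $L/\tau=\tau^{-1/4}$, and these terms are $O(\tau^{-M})$.

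(b) By (a) and symmetry, we may assume $|y'|>c\tau$. Write
$$(R_Wf,g)=(R_0f,g)-(WR_Wf,R_0g).$$
If $|y-y'|\le c\tau$, the first term contributes $O(\tau^{-M})$ as above. Otherwise it contributes $O(\tau^{-1/2}\tau^{-(d-1)/2})$, by \eqref{kernel} and van der Corput's lemma.

For $|x|\le c\tau/2$ we have $(R_0g)^\sharp\les\kappa*|g|\les\tau^{-(d-1)/2}$. Together with Lemma \ref{amp}, this gives
$$\|w^{-1}(R_0g)^\sharp\|_{L^2(A_r)}\les r^{1/2}\min(1,r/\tau)^{\frac{d-1}2}.$$
The first inequality in \eqref{vdc} now bounds the contribution of $V$ by the stated sum. In the same way, the contribution of $F$ is bounded by $\tau^{-1/2}\int\psi(R_Wf)^\sharp\int\psi(R_0g)^\sharp\les\tau^{-d/2}$.
\end{proof}

\section{Jensen--Kato type decay estimate}\label{s4}

\subsection{The case $d>2m$}
Assume that zero is regular, $\beta>2m$ and $\beta\ge2m+\alpha$. These are the conditions on $\beta$ in \eqref{cond}. Define $\phi$, supported in $(0,\infty)$, by $\phi(\lambda^{2m})=\varphi(\lambda)-\varphi(2\lambda)$. Put
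$$E_N(t)=e^{-itH}\phi(H/N^{2m})P_{ac},\qquad\tau=|t|N^{2m},$$
so that $e^{-itH}P_{ac}=\sum_NE_N(t)$ strongly. Let
$$\omega(s)=s^{2m}\la s\ra^{\alpha-\beta},\qquad\Omega(R)=\sum_{s\in2^{\mathbb Z}}\min(s/R,R/s)^{1/2}\omega(s).$$
Both functions are bounded. If $\beta>2m+\alpha$, then $\omega$ is summable over dyadic scales, and for some $\delta>0$,
\begin{equation}\label{Omega}
\sup_{t\neq0}\sum_N\Omega(\tau/N)<\infty,\qquad\Omega(R)\les R^{-\delta}.
\end{equation}

\begin{proposition}\label{dyadic}
We have $|t|^\gamma\|E_N(t)\|_{L^1\to L^\infty}\les\tau^\gamma$. For $\tau\ge\tau_0$ we also have
$$|t|^\gamma\|E_N(t)\|_{L^1\to L^\infty}\les\la N\ra^{2\alpha}\tau^{-1}+N^\alpha\Omega(\tau/N).$$
\end{proposition}

\begin{proof}
Rescale, and write $\phi(H_N)=(H_N-i)^{-n}\Phi(H_N)(H_N-i)^{-n}$. Since $|t|^\gamma N^d=\tau^\gamma$, Lemma \ref{smooth} gives
\begin{equation}\label{reduce}
|t|^\gamma\|E_N(t)\|_{L^1\to L^\infty}\les\tau^\gamma\sup_{f,g}\big|\big(e^{\pm i\tau H_N}\Phi(H_N)P_{ac}f,g\big)\big|,
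\end{equation}
where $f,g$ are unit vectors of $L^2$ supported in unit balls. This proves the first bound.

For the second we apply Proposition \ref{core}(b) to $W_N$. Here $v_1\les1$, and for $r\ge2$,
\begin{equation}\label{vr}
v_r\les rN^{-2m}\la r/N\ra^{-\beta}\le N^\alpha r^{1-2m-\alpha}\omega(r/N)\le N^\alpha r^{1/2-\gamma}\omega(r/N).
\end{equation}
Since $\gamma>1$ and $d/2-\gamma>1$, it follows that
$$\tau^{\gamma-1/2}\sum_{r\ge2}v_r\min(1,r/\tau)^{\frac{d-1}2}\les N^\alpha\Omega(\tau/N),\qquad\tau^{\gamma-d/2}\le\tau^{-1}.$$
Finally, $2m+\alpha\ge4$ gives
\begin{equation}\label{SL}
S(L)^2\les N^{2\alpha}\tau^{\frac32(1-2m-\alpha)}\le N^{2\alpha}\tau^{-1/2-2m-\alpha}\le N^{2\alpha}\tau^{-\gamma-1}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmJK} for $d>2m$]
We may assume $|t|\ge\tau_0$. Proposition \ref{dyadic} gives $\sum_{N\le1}\|E_N(t)\|_{L^1\to L^\infty}\les|t|^{-\gamma}$. Here we use the factor $N^\alpha$ if $\alpha>0$, and \eqref{Omega} if $\alpha=0$. Since $\sigma>d/2$, we have $L^2_\sigma\subset L^1$, and the low energy part is done.

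Let $N>1$, and let $f,g$ be unit vectors of $L^2_\sigma$. Truncating them to $|x|\le L/N$ changes $(E_N(t)f,g)$ by at most
$$C(L/N)^{-\sigma}\les(|t|^{3/4}N)^{-d/2}\le|t|^{-\gamma}N^{-1}.$$
After the unitary dilation, the truncated functions are supported in $B(0,L)$. Their norms $\|\cdot\|_{(0)}$ are $O(N^2)$, because $\sigma>2$. By Proposition \ref{core}(a), \eqref{vr} and \eqref{SL}, their contribution is at most
$$CN^{4+2\alpha}\tau^{1/2-2m-\alpha}\les|t|^{-\gamma}N^{4+2\alpha-2m(2m+\alpha-1/2)}\le|t|^{-\gamma}N^{-1}.$$
Summation over $N>1$ completes the proof.
\end{proof}

\subsection{The case $(m,d)=(2,3)$}\label{s3d}
Let $\beta>4$. We may assume $\frac52<\sigma<\beta-\frac32$. Write $D=\lambda\partial_\lambda$.

\begin{lemma}\label{low3}
If zero is regular, there is $\lambda_1>0$ such that $H$ has no eigenvalue in $(0,\lambda_1^4]$, and
$$\|D^j(R_V-\overline{R_V})(\lambda)\|_{L^2_\sigma\to L^2_{-\sigma}}\les\lambda\qquad(0<\lambda\le\lambda_1,\ j=0,1,2).$$
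\end{lemma}

\begin{proof}
The free kernel is $\lambda^{-1}k(\lambda|x|)$, where $k(r)=(e^{ir}-e^{-r})/8\pi r$. We have $k(0)\ne0$, $k'(0)=-1/8\pi$, and $k^{(j)}(r)=O(\la r\ra^{-1})$ for all $j$.

Let $Z$ be the space of $u\in L^2_{-\sigma}$ that are continuous on the closed unit ball, with norm $\|u\|_{L^2_{-\sigma}}+\sup_{|x|\le1}|u|$. Then $\la x\ra\in Z$ and $\|Vu\|_1\les\|u\|_Z$. Define
$$\K_\lambda u(x)=(\lambda-1)u(0)+\int\Big[\frac{k(\lambda|x-y|)-k(\lambda|y|)}\lambda+k(\lambda|y|)\Big]V(y)u(y)\,dy .$$
For $\lambda>0$, the equation $(1+R_0V)u=e$ is equivalent to
\begin{equation}\label{Keq}
(1+\K_\lambda)u=\tilde e:=e-(1-\lambda)e(0).
\end{equation}
Let $\lambda\le1$ and $\varpi(x)=\min(\la x\ra,\lambda^{-1})$. The functions $k$ and $k_1=rk'-k$ are bounded and Lipschitz. The function $rk_1'-k_1$ and its derivative are $O(\la r\ra)$. Therefore
\begin{equation}\label{Kb}
|\K_\lambda u|+|(D\K_\lambda)u|\les\varpi\|u\|_Z,\qquad|(D^2\K_\lambda)u|\les\la x\ra\Big(|u(0)|+\int\la\lambda y\ra|Vu|\,dy\Big).
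\end{equation}
The function $\K_\lambda u$ is Lipschitz, so $\K_\lambda$ is compact on $Z$ by the Arzel\`a--Ascoli theorem. By dominated convergence, $\K_\lambda$ converges in norm to an operator $\K_0$ as $\lambda\to0$.

Suppose that $(1+\K_0)u=0$. Evaluation at $x=0$ gives $\int Vu=0$. Hence
$$u(x)=u(0)+\frac1{8\pi}\int\big(|x-y|-|x|-|y|\big)V(y)u(y)\,dy .$$
So $Hu=0$ and $u=O(\la x\ra)$. The bracket is $O(\min(|x|,|y|))$, and $\beta>4$. Each iteration therefore lowers the growth exponent of $u$ by a fixed amount, until $u$ is bounded. By regularity, $u=0$. Thus $(1+\K_\lambda)^{-1}$ is uniformly bounded on $Z$ for $\lambda\le\lambda_1$. In particular, $H$ has no eigenvalue in $(0,\lambda_1^4]$.

Now take $e(x)=\int_{S^2}e^{i\lambda\xi\cdot x}g(\xi)\,dS$ with $\|g\|_{L^2(S^2)}=1$. Then $|\tilde e|\les\lambda\varpi$ and $|D\tilde e|\les\lambda\la x\ra$. The dual form of \eqref{trace} gives $\|\lambda^2\partial_\lambda^2e\|_{L^2(|x|\le r)}\les\lambda r^{5/2}$. Hence $\|D^j\tilde e\|_Z\les\lambda$ for $j\le2$.

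By \eqref{Keq} and \eqref{Kb}, the solution satisfies $\|u\|_Z+\|Du\|_Z\les\lambda$ and $|u|\les\lambda\varpi$. The pointwise bound allows a second differentiation:
$$(1+\K_\lambda)D^2u=D^2\tilde e-2(D\K_\lambda)Du-(D^2\K_\lambda)u .$$
Since $\la\lambda y\ra\varpi(y)\les\la y\ra$ and $\la y\ra V\in L^1$, the right side is $O(\lambda)$ in $Z$.

The map $\mathcal U:g\mapsto u$ therefore satisfies $\|D^j\mathcal U\|_{L^2(S^2)\to L^2_{-\sigma}}\les\lambda$ for $j\le2$. To conclude, note that
$$R_V-\overline{R_V}=(1+R_0V)^{-1}(R_0-\overline{R_0})(1+V\overline{R_0})^{-1}=\frac i{16\pi^2\lambda}\,\mathcal U\mathcal U^* .\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmJK} for $d=3$]
Let $2N\le\lambda_1$. Stone's formula, Lemma \ref{low3} and two integrations by parts give
$$\|E_N(t)\|_{L^2_\sigma\to L^2_{-\sigma}}\les N^5\min\big(1,(tN^4)^{-2}\big).$$
The sum over these $N$ is $O(\la t\ra^{-5/4})$.

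For the remaining energies we replace $V$ by the perturbation $W$ of Lemma \ref{eig}(a). Let primes denote derivatives in $E=\lambda^4$. For $E$ bounded away from zero, the free resolvent satisfies (see \cite[Section 2]{FSY})
$$\|R_0^{(j)}\|_{L^2_s\to L^2_{-s}}\les E^{-3(j+1)/4}\qquad(s>j+\tfrac12).$$
By \eqref{Tmat}, $\T:L^2_{-2}\to L^2_2$ is uniformly bounded, and $Y=(1+WR_0)^{-1}$ is uniformly bounded on $L^2_2$. Since $Y=1-WR_0Y$, it is uniformly bounded on $L^2_\sigma$ as well. With $Y^t$ the transpose,
$$R_W=R_0Y,\qquad R_W'=Y^tR_0'Y,\qquad R_W''=Y^tR_0''Y-2Y^tR_0'\T R_0'Y .$$
So $\|R_W^{(j)}\|_{L^2_\sigma\to L^2_{-\sigma}}\les E^{-3(j+1)/4}$ for $j\le2$. Two integrations by parts bound this part of the evolution by $C\la t\ra^{-2}$.
\end{proof}

\section{$L^1\to L^\infty$ decay estimates}\label{s5}

\subsection{The case $d\le m(4m-1)$}
Here $\alpha=0$. We sum the bounds of Proposition \ref{dyadic} over all $N$, using the first for $\tau\le\tau_0$ and the second for $\tau\geq\tau_0$. By \eqref{Omega}, this proves Theorem \ref{thmdisp}(i). \qed

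\subsection{The case $d>m(4m-1)$: reduction to Born terms}
Assume the hypotheses of Theorem \ref{thmdisp}(ii). By Proposition \ref{dyadic} and \eqref{Omega}, there is $C_0$ such that the pieces with $N\le1$, with $\tau\le\tau_0$, or with $\tau\ge N^{C_0}$ have total norm $O(|t|^{-\gamma})$. We are free to enlarge $\tau_0$. So from now on
$$\tau_0\le\tau\le N^{C_0}.$$
Then $N$ is large, $W_N=V_N$, $|V_N|\les1$ and $\|V_N\|_\flat\les N^{1-2m}$.

Let $f,g$ be unit vectors supported in $B(y,1)$ and $B(y',1)$. By \eqref{reduce} and \eqref{Omega}, it suffices to prove
\begin{equation}\label{goal}
|J_{V_N}(f,g)|\les\tau^{-\gamma}\big(\tau^{-1/2}+\Omega(\tau/N)\big).
\end{equation}
By Lemma \ref{free}, the Born series converges geometrically with ratio $O(N^{1-2m})$. So the terms beyond a fixed order $k_0$ contribute $O(\tau^{-d})$. The free term contributes $O(\tau^{-d/2})$. For $1\le k\le k_0$ put
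$$J_k(U_1,\dots,U_k;f)=\int e^{\pm i\tau\lambda^{2m}}\chi(\lambda)\,(R_0U_kR_0\cdots U_1R_0f,g)\,d\lambda,$$
and write $J_k(U;f)$ when all the factors equal $U$. We must bound $J_k(V_N;f)$ by the right side of \eqref{goal}.

All factors used below satisfy $|U_l|\les|x|^{-2m}$, so they map $X^*$ to $X$. Lemma \ref{amp} and \eqref{vdc} then give, for any $j$ and any function $h$,
\begin{equation}\label{chain}
|J_k(U_1,\dots,U_k;h)|\les\tau^{-1/2}\|U_j\|_\flat\|h\|_{(y)} .
\end{equation}

Next we regularize the potential. For $r\in\tau2^{\mathbb Z}$ let $V_{(r)}=(\varphi(x/r)-\varphi(2x/r))V_N$. By hypothesis, $V_{(r)}(r\,\cdot)$ has $\mathcal C^\alpha$ norm $O(r^{-2m}\omega(r/N))$. Let $\Pi_\theta$ be the Fourier multiplier $\varphi(2\xi/\theta)$. For $\theta r\ge1$,
$$|\Pi_\theta V_{(r)}|+(\theta r)^\alpha|(1-\Pi_\theta)V_{(r)}|\les r^{-2m}\omega(r/N)\la x/r\ra^{-M}.$$
Let $\theta_0$ be a small dyadic constant, and let $\theta_1$ be dyadic with $\theta_1\sim\tau^{-\frac12+\frac1{2d}}$. For dyadic $\theta\in[\theta_1,\theta_0]$ put
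$$V^\theta=V^\theta_{\rm in}+V^\theta_{\rm out},\qquad V^\theta_{\rm in}=\varphi(x/\theta\tau)V_N,\qquad V^\theta_{\rm out}=\sum_{\theta\tau<r\le\tau^d}\Pi_\theta V_{(r)} .$$
Both parts are $O(|x|^{-2m})$. Since $1-2m-\alpha=\frac12-\gamma$, we have
\begin{equation}\label{Vth}
\|V^\theta_{\rm out}\|_\flat\les(\theta\tau)^{1-2m},\qquad\|V_N-V^\theta\|_\flat\les\theta^{-\alpha}\sum_{r>\theta\tau}r^{1/2-\gamma}\omega(r/N)+\tau^{-d}.
\end{equation}

\subsection{Propagation through slowly varying potentials}
Call $U$ \emph{inner} at scale $\theta$ if $|U|\les1$ and $U$ is supported in $B(0,2\theta\tau)$. Call it \emph{slow} at scale $\theta$ if it is a Schwartz function, $\hat U$ is supported in $B(0,\theta)$, and $\|\hat U\|_1\le\tau^C$. For $\theta'\le\theta$, the potential $V^{\theta'}_{\rm in}$ is inner and $V^{\theta'}_{\rm out}$ is slow at scale $\theta$.

\begin{lemma}\label{cone}
Let $\theta_0$ be small, depending on $k_0$. Let $\theta\in[\theta_1,\theta_0]$, and let each of $U_1,\dots,U_k$ be inner or slow at scale $\theta$.

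(a) If $|y|,|y'|\le\theta_0\tau$, then $J_k(U_1,\dots,U_k;f)=O(\tau^{-M})$.

(b) If $|y|\ge\theta_0\tau$, there is a function $f_\theta$, independent of the $U_l$, such that
$$\|f_\theta\|_{(y)}\les\theta^{\frac{d-5}2},\qquad J_k(U_1,\dots,U_k;f-f_\theta)=O(\tau^{-M}).$$
\end{lemma}

\begin{proof}
Consider a block $G(\lambda)=R_0U_nR_0\cdots U_1R_0$ with $0\le n\le k_0$ slow factors. Expand each factor by Fourier inversion. Then $G$ is a superposition, of total mass at most $\tau^C$, of the operators $e^{i\zeta_n\cdot x}\mu(\lambda,-i\nabla)$, where
$$\mu(\lambda,\xi)=\prod_{j=0}^n\big(|\xi+\zeta_j|^{2m}-\lambda^{2m}-i0\big)^{-1},\qquad|\zeta_j|\le k_0\theta\le\tfrac1{16}.$$
Let $q\in C_c^\infty(\frac18<|\xi|<8)$ equal $1$ for $\frac14\le|\xi|\le4$. Then $(1-q)\mu$ and all its $\lambda$-derivatives are uniformly bounded symbols in $\xi$. They define bounded operators whose kernels decay rapidly off the diagonal. For the other part, with $|s|=s_0+\dots+s_n$,
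\begin{equation}\label{time}
q\mu=i^{n+1}\int_{\R_+^{n+1}}e^{i|s|\lambda^{2m}}e^{-i\Psi_s(\xi)}q(\xi)\,ds,\qquad\Psi_s(\xi)=\sum_js_j|\xi+\zeta_j|^{2m}.
\end{equation}
This is understood as the limit from $\lambda^{2m}+i\varepsilon$, and the bounds below are uniform in $\varepsilon$. On the support of $q$ we have $|\nabla\Psi_s|\sim|s|$, and the angle between $\nabla\Psi_s(\xi)$ and $\xi$ is $O(k_0\theta)$. The higher derivatives of $\Psi_s$ are $O(|s|)$.

(a) Let $B$ be a ball of radius $2\theta_0\tau$. There is a constant $C_1=C_1(m)$ such that, for $|s|\ge C_1\theta_0\tau$, the kernel of the multiplier $e^{-i\Psi_s}q$ is $O(|s|^{-M})$ on $B\times B$. This is nonstationary phase in $\xi$. Hence
$$1_BG(\lambda)1_B=\int_0^{C_1\theta_0\tau}e^{is\lambda^{2m}}\Gamma(s)\,ds+\Gamma_0(\lambda),\qquad\|\Gamma(s)\|+\|\partial_\lambda^j\Gamma_0\|\les_j\tau^C,$$
with $C$ independent of $j$.

Take $B=B(0,2\theta_0\tau)$, and cut the Born term at its inner factors. It becomes a product of bounded multiplications and at most $k_0+1$ operators $1_BG1_B$. So the pairing in $J_k$ is a superposition, of mass at most $\tau^C$, of terms $e^{is\lambda^{2m}}a(\lambda)$ with $|\partial_\lambda^ja|\les_j1$ and $0\le s\le(k_0+1)C_1\theta_0\tau$. We fix $\theta_0$ so small that $s\le\tau/2$. Integration by parts in $\lambda$ proves (a). The same argument shows:
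\begin{itemize}
\item[$(*)$] If all factors are slow, and both data are bounded in $L^2$ and supported in one ball of radius $2\theta_0\tau$, then $J_k=O(\tau^{-M})$.
\end{itemize}

(b) Let $\Lambda$ be a large constant, depending on $k_0$ and $\theta_0$. If $\Lambda\theta\ge1$, take $f_\theta=f$. Otherwise consider the direction of $-y$ and, if $|y-y'|>\theta_0\tau$, also the direction of $y'-y$. Let $p$ be $q$ times an angular cutoff that equals $1$ within angle $\Lambda\theta$ of these directions and vanishes beyond angle $2\Lambda\theta$. We choose it with $|\partial^\nu p|\les\theta^{-|\nu|}$, and put $f_\theta=p(-i\nabla)f$. Then
$$\|f_\theta\|_{(y)}\les\|p\|_{H^2}\|f\|_1\les\theta^{\frac{d-1}2-2}.$$

Suppose first that all factors are slow and $|y-y'|\le\theta_0\tau$. Apply $(*)$ to $f$ and to $1_{B(y,2\theta_0\tau)}f_\theta$. The rest of $f_\theta$ is $O(\tau^{-M})$ in $\|\cdot\|_{(y)}$, because $\theta\tau\gtrsim\tau^{1/2}$. It is handled by \eqref{chain}.

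In all other cases let $G$ be the maximal block adjacent to $f$. Its output is tested either on $B(0,2\theta\tau)$, at the first inner factor, or on $B(y',1)$, if there is no inner factor. By Lemma \ref{free}, the remaining part of the Born term is polynomially bounded in $\tau$. So it suffices to show that the kernel of $G(1-p(-i\nabla))$ from $B(y,1)$ to this target ball is $O(\tau^{-M})$.

Let $z$ be a vector from $B(y,1)$ to the target. Then $|z|\gtrsim\tau$, and $z$ lies within angle $O(\theta/\theta_0)$ of one of the chosen directions. The contribution of $1-q$ is negligible, because $|z|\gtrsim\tau$. On the support of $q-p$, the angle between $z$ and $\nabla\Psi_s$ is at least $\theta$ if $\Lambda$ is large. Hence
$$|z-\nabla\Psi_s(\xi)|\gtrsim\theta(\tau+|s|).$$
Each integration by parts in $\int e^{iz\cdot\xi-i\Psi_s}(q-p)\,d\xi$ therefore gains a factor
$$\big(\theta^2(\tau+|s|)\big)^{-1}\les(\tau+|s|)^{-1/d}.$$
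Integration in $s$, as in \eqref{time}, completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmdisp}(ii)]
By multilinearity, \eqref{chain} and \eqref{Vth},
$$|J_k(V_N;f)-J_k(V^{\theta_0};f)|\les\tau^{-\gamma}\Omega(\tau/N)+\tau^{-d}.$$
If $|y|,|y'|\le\theta_0\tau$, then Lemma \ref{cone}(a) finishes the proof of \eqref{goal}.

Otherwise we may assume $|y|\ge\theta_0\tau$, by symmetry. We telescope from $\theta_0$ down to $\theta_1$. In the difference $J_k(V^\theta;f)-J_k(V^{\theta/2};f)$, Lemma \ref{cone}(b) lets us replace $f$ by $f_\theta$. By \eqref{chain} and \eqref{Vth}, the sum of these differences is at most a constant times
$$\tau^{-\gamma}\sum_r(\tau/r)^{\gamma-\frac12}\,\omega(r/N)\sum_{\theta\le\min(1,\,2r/\tau)}\theta^{\frac{d-5}2-\alpha}+\tau^{-d}.$$
This is $O(\tau^{-\gamma}\Omega(\tau/N)+\tau^{-d})$, because $\gamma-\frac12>\frac12$ and
$$\frac{d-5}2-\alpha-\Big(\gamma-\frac12\Big)=\frac d2-\frac dm+2m-\frac52\ge\frac32 .$$

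It remains to bound $J_k(V^{\theta_1};f)$. We split its first factor into $V^{\theta_1}_{\rm in}$ and $V^{\theta_1}_{\rm out}$. For the inner part we use $(R_0f)^\sharp\les\tau^{-(d-1)/2}$ on its support, as in Proposition \ref{core}(b). Since $\frac{d-1}2>2m-1$, this gives the bound
$$\tau^{-1/2}\sum_{r\le4\theta_1\tau}r^{1-2m}(r/\tau)^{\frac{d-1}2}\les\tau^{-1/2}(\theta_1\tau)^{1-2m}\theta_1^{\frac{d-1}2}.$$
For the outer part we use Lemma \ref{cone}(b), \eqref{chain} with $j=1$, and \eqref{Vth}. Altogether,
$$|J_k(V^{\theta_1};f)|\les\tau^{-1/2}(\theta_1\tau)^{1-2m}\theta_1^{\frac{d-5}2}\les\tau^{-\frac d4-m+\frac32}\le\tau^{-\gamma-\frac12}.$$
This proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Sharpness of the assumptions}\label{s6}

Suppose that $d>2m$ and that $V$ is bounded, with
\begin{equation}\label{small}
|V(x)|\le\delta|x|^{-2m}
\end{equation}
for a small $\delta$. Then $H\ge\frac12H_0$ by Stein--Weiss, and $\|VR_0(\lambda)\|_{X\to X}\les\delta$ for all $\lambda\ge0$ by \eqref{KY}. So zero is regular, $H$ has no eigenvalues, and $P_{ac}=1$.

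\subsection{The conditions $\beta>2m$ and $\sigma>m\gamma$}\label{s61}

\begin{proof}[\bf Proof of Theorem \ref{thmsharp}(i) and (ii)]
For small $\varepsilon\ge0$ put
$$h=\la x\ra^{m\gamma-\frac d2-\varepsilon},\qquad V=-\frac{H_0h}h,$$
so that $Hh=0$. Then $V=V_0+V_1$ with $|\partial^\nu V_1|\les\varepsilon\la x\ra^{-2m-|\nu|}$. Here $V_0=0$ if $d>2m$, and $V_0=15\la x\ra^{-8}$ if $d=3$.

If $d>2m$, then \eqref{small} holds. If $d=3$, two applications of Hardy's inequality give $\||x|^{-2}(u-u(0))\|_2\les\|\Delta u\|_2$. Consequently
\begin{equation}\label{coer}
\int\la x\ra^{-4}|u|^2\les\|\Delta u\|_2^2+\int v|u|^2\qquad(u\in H^2(\R^3))
\end{equation}
for $v=V_0$, and also for $v=-x\cdot\nabla V_0\ge0$. An eigenfunction would satisfy the virial identity $4\|\Delta u\|_2^2=\int(x\cdot\nabla V)|u|^2$, which contradicts \eqref{coer} for small $\varepsilon$. So $P_{ac}=1$. If $u$ is a bounded solution of $Hu=0$, interior elliptic estimates show that $u_R=\varphi(x/R)u$ satisfies $(Hu_R,\bar u_R)=O(R^{-1})$. By \eqref{coer}, $u=0$. So zero is regular.

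Now assume that \eqref{JK} holds for some $\sigma$. Choose $\Phi\in C_c^\infty(\R)$, nonnegative on $[0,\infty)$ and at least $1$ on $[1,2^{2m}]$. By adjusting $\Phi$ on the negative axis, we arrange that $\hat\Phi$ vanishes at $0$ to an order greater than $\gamma$. Let $P_{N'}$ be the spectral projection of $H\geq0$ onto $[N'^{2m},(2N')^{2m})$. Then
$$\|P_{N'}f\|_2^2\le\big(\Phi(H/N'^{2m})f,\bar f\big)\les\int|\hat\Phi(s)|\,|s/N'^{2m}|^{-\gamma}ds\,\|f\|_{L^2_\sigma}^2\les N'^{2m\gamma}\|f\|_{L^2_\sigma}^2 .$$

For $N\le1$ let $h_N=\varphi(Nx)h$. Since $Hh_N$ is supported where $|x|\sim1/N$, we have $\|H^jh_N\|_2\les N^{2mj-m\gamma+\varepsilon}$ for every $j\ge0$. Taking $j>\gamma/2$, we obtain
$$|(h_N,f)|\les\sum_{N'}\min(1,N/N')^{2mj}N^{\varepsilon-m\gamma}N'^{m\gamma}\|f\|_{L^2_\sigma}\les N^\varepsilon\|f\|_{L^2_\sigma}.$$
Let $N\to0$. If $\varepsilon>0$ we get $h=0$, which is absurd. This proves (i). If $\varepsilon=0$ we get $h\in L^2_{-\sigma}$, that is, $\sigma>m\gamma$. This proves (ii).
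\end{proof}

\subsection{The condition $\beta\ge\gamma+\frac12$ and the regularity $\alpha$}
Fix a real radial $f\in C_c^\infty$ whose Fourier transform does not vanish on the unit sphere. For bounded $V$ satisfying \eqref{small}, put
$$I_\tau(V)=\big(e^{-i\tau(H_0+V)}\phi(H_0+V)f,f\big).$$

\begin{lemma}\label{lower}
For large $\tau$ there are real smooth functions $a_\tau$, supported in $\tau\le|x|\le2m\tau$ and with $\|\partial^\nu a_\tau\|_\infty\les_\nu1$, having the following property. If $\delta$ is small, $\eta>0$, and both $V$ and $\tilde V=V+\eta a_\tau$ satisfy \eqref{small}, then
$$|I_\tau(\tilde V)-I_\tau(V)|\gtrsim\eta\tau^{1/2}.$$
\end{lemma}

\begin{proof}
We have $((R_{\tilde V}-R_V)f,f)=-\eta(a_\tau R_{\tilde V}f,R_Vf)$. By Lemma \ref{amp}, the waves $R_Vf-R_0f$ and $R_{\tilde V}f-R_0f$ have amplitudes $O(\delta)$ in $\B^*$. Also $\|a_\tau\|_\flat\les\tau$. Hence \eqref{stone} and \eqref{vdc} give
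$$I_\tau(\tilde V)-I_\tau(V)=-\eta\int a_\tau\Theta_\tau\,dx+O(\delta\eta\tau^{1/2}),$$
where
$$\Theta_\tau(x)=\frac m{\pi i}\int e^{-i\tau\lambda^{2m}}\lambda^{2m-1}\phi(\lambda^{2m})\big[(R_0f)^2-\overline{(R_0f)^2}\,\big](x)\,d\lambda .$$
By \eqref{kernel}, for large $|x|$ the function $e^{-i\lambda|x|}R_0f$ and all its derivatives in $\lambda$ and $x$ are $O(|x|^{-(d-1)/2})$. For $\lambda$ near $1$, its modulus is comparable to $|x|^{-(d-1)/2}$.

The phase $2\lambda|x|-\tau\lambda^{2m}$ has a nondegenerate critical point, which is near $\lambda=1$ when $|x|/m\tau$ is near $1$. The conjugate term has no critical point. On a shell $\big||x|/m\tau-1\big|\le c'$, stationary phase therefore gives
$$|\Theta_\tau|\sim\tau^{1/2-d},\qquad|\partial^\nu\Theta_\tau|\les\tau^{1/2-d}.$$
Let $a_\tau$ be $\tau^{d-1/2}$ times a nonnegative smooth cutoff to this shell, times either $\operatorname{Re}\Theta_\tau$ or $\operatorname{Im}\Theta_\tau$. For one of the two choices, $|\int a_\tau\Theta_\tau|\gtrsim\tau^{1/2}$. Now take $\delta$ small.
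\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmsharp}(iii) and (iv)]
For (iii) we may assume $\beta>2m$. Let $\mathcal V$ be a closed ball about $0$ in the real Banach space $\{V:\la x\ra^\beta V\in C_b^n\}$, so small that \eqref{small} holds on it. The sets
$$\mathcal V_j=\{V\in\mathcal V:\ |I_\tau(V)|\le j\tau^{-\gamma}\text{ for all }\tau\ge1\}$$
are closed. Suppose that $V$ is an interior point of $\mathcal V_j$. Then $V+\varepsilon\tau^{-\beta}a_\tau\in\mathcal V_j$ for some $\varepsilon>0$ and all large $\tau$. Lemma \ref{lower} gives $\varepsilon\tau^{1/2-\beta}\les j\tau^{-\gamma}$, which is false because $\beta<\gamma+\frac12$. By Baire's theorem, some $V\in\mathcal V$ lies in no $\mathcal V_j$.

On the other hand, either \eqref{JK} or \eqref{disp} implies $|(e^{-itH}f,f)|\les\la t\ra^{-\gamma}$. Expressing $\phi(H)$ by Fourier inversion then gives $|I_\tau(V)|\les\tau^{-\gamma}$. So both estimates fail for this $V$.

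For (iv), let $\mathcal V$ be a small closed ball in the space of real $C^s$ functions supported in $|x|\le2m$. Condition \eqref{small} is scale invariant, so it holds for every $V_N$. Define $\mathcal V_j$ by requiring $|I_N(V_N)|\le jN^{-\gamma}$ for all dyadic $N\ge1$. The perturbation $\varepsilon N^{-s}a_N(Nx)$ has $C^s$ norm $O(\varepsilon)$, and it changes $V_N$ by $\varepsilon N^{-2m-s}a_N$. An interior point of $\mathcal V_j$ would thus give $\varepsilon N^{1/2-2m-s}\les jN^{-\gamma}$ for all large $N$. This is false because $s<\alpha$. So again some $V\in\mathcal V$ lies in no $\mathcal V_j$.

The estimate \eqref{disp} is invariant under $H\mapsto H_N$. As above, it would give $|I_\tau(V_N)|\les\tau^{-\gamma}$ uniformly in $N$. Hence it fails for this $V$.
\end{proof}

\end{document}
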